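# Uniform Random Number Generation from Arbitrary Ergodic Markov Chains: Tight Finite-Length Bounds and Exact Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extraction of uniform random numbers from a finite ergodic Markov chain under the variational distance. With side-information, we determine the worst-case error of two-universal hashing up to a factor polynomial in the block length, for every chain and every output size. We also show how to compute this error up to an absolute constant factor. We obtain the exact exponent at all rates, together with the moderate deviation and second order asymptotics. This removes both structural assumptions and the critical rate restriction from the theorems of Hayashi and Watanabe. Without side-information, we determine the performance of the best function. If the transition matrix has a transcendental entry, an elementary converse is attained with equality between the min-entropy rate and the entropy rate. If the source is rational, the worst-case exponent contains an additional $p$-adic term.

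## I. Introduction

### A. Uniform random number generation (URNG)

The task is to map a source output $X^n$ to an almost uniform variable with $M\approx e^{nR}$ values. It is feasible for $R$ below the entropy rate [3]. Two errors are of interest: the error $\Delta_n(M)$ of the best function, and the error $\overline\Delta_n(M)$ of the worst two-universal hash family.

For i.i.d. sources, Hayashi [2] found the exponent of $\Delta_n$ at high rates. For Markov chains, Hayashi and Watanabe [1, Theorem 16] bounded this exponent from above by

$$E(R):=\sup_{\theta\ge0}\theta\big(H^W_{1+\theta}(X)-R\big),\tag{1}$$

where $H^W_{1+\theta}(X)$ is the Rényi entropy rate. They gave no matching construction. To our knowledge, the exponent at low rates was unknown even for i.i.d. sources.

### B. Secure uniform random number generation (SURNG)

When an eavesdropper holds $Y^n$, the output must also be nearly independent of $Y^n$. For a Markov chain $(X_i,Y_i)$ with transition matrix $W$, the analysis in [1] needs one of two conditions.

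- **Assumption 1:** $\sum_xW(x,y|x',y')$ does not depend on $x'$.
- **Assumption 2:** $\sum_xW(x,y|x',y')^{1+\theta}$ does not depend on $x'$, for every $\theta>-1$.

The moderate deviation and second order rates were found under Assumption 1. The exponent of $\overline\Delta_n$ was found under Assumption 2, and only above a critical rate [1, Theorem 30]. Both conditions generally fail in the basic case of a Markov source observed through a memoryless channel.

Recently, Regula and Cheng [5] and Cheng, Gao, Li and Qiu [6] obtained the exponent of $\overline\Delta_n$ at all rates for i.i.d. sources, even with quantum side-information. The paper [5] also gives single-shot bounds that are tight up to a constant factor. What remains for sources with memory is to evaluate such bounds.

### C. Main Contribution for Non-Asymptotic Analysis

For every ergodic chain and all $n\ge1$, $M\ge2$, Theorem 4 states that

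$$(2n)^{-C}\,\mathcal E_n(M)\le\overline\Delta_n(M)\le C\,\mathcal E_n(M),$$

$$\mathcal E_n(M):=\min_{0\le\theta\le1}\exp\Big[\frac{\theta}{1+\theta}\Big(\log M-nH^{\uparrow,W}_{1+\theta}(X|Y)\Big)\Big].$$

Here $H^{\uparrow,W}_{1+\theta}(X|Y)$ is the rate of Arimoto's conditional entropy, and $C$ depends only on $W$. A polynomial loss is unavoidable in this formula. Theorem 5 computes $\overline\Delta_n(M)$ within a factor $20$ in randomized polynomial time.

The converse changes the measure separately on $O(\log n)$ blocks of decreasing length, at a constant cost per block. It needs no eigenvalue formula and no differentiability. In spirit it is related to Alexander's approximation of subadditive functions [8].

For URNG, Theorem 1 constructs a function whose error is, in a wide range, exactly the lower bound $\sum_x[P_{X^n}(x)-1/M]_+$. The construction tunes the bins by exchanging sets of nearly equal probability, an idea familiar from number partitioning [9].

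### D. Main Contribution for Asymptotic Analysis

| Problem | Result of [1] | This paper |
|---|---|---|
| SURNG, exponent of $\overline\Delta_n$ | Assumption 2, above the critical rate | every chain, every rate (Theorem 6) |
| SURNG, moderate deviation, second order, information rate | Assumption 1 | every chain (Theorems 7–9) |
| URNG, exponent of $\Delta_n$ | upper bound $E(R)$ | $E(R)$ if $W$ has a transcendental entry (Theorem 2); $\min\{E(R),A(R)-R\}$ for rational sources and the worst $M$ (Theorem 3) |

The function $A(R)$ is defined in (8). Theorem 2 covers all but countably many transition matrices, and Theorem 3 shows that some exceptions are necessary. A dependence of exponents on rationality was observed earlier for noiseless soft covering [10].

### E. Organization of Paper and Notations

Section II introduces the information measures. Sections III and IV treat URNG and SURNG, respectively. Three proofs are deferred to the appendices.

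Throughout, $Z_i=(X_i,Y_i)$ is a Markov chain on a finite set $\mathcal Z\subset\mathcal X\times\mathcal Y$. Its transition matrix $W$ is irreducible and aperiodic, and its initial distribution is arbitrary. We write $P_n$ for the law of $Z^n$ and $\pi_n$ for its stationary version. Logarithms are natural, and $C$ denotes constants that depend only on $W$.

## II. Information Measures

### A. Information Measures for Single-Shot Setting

For a distribution $p(x,y)$, put $p_y:=p(\cdot,y)$. For $0\le s<1$, define

$$G(p;s):=\sum_y\|p_y\|_{1/(1-s)}.$$

With $s=\theta/(1+\theta)$, this equals $e^{-sH^\uparrow_{1+\theta}(X|Y)}$, where $H^\uparrow_{1+\theta}$ is Arimoto's conditional entropy [13]. For a vector $v\ge0$ and a real $N>0$, define

$$K(v;N):=\max\{\langle a,v\rangle:0\le a\le1,\ \|a\|_2^2\le N\},\qquad \Psi(p;N):=\sum_yK(p_y;N).$$

This is the interpolation functional between $\ell_1$ and $\ell_2$ known from the study of random sums [14]. We also use the tilted distribution

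$$Q_s(y):=\frac{\|p_y\|_{1/(1-s)}}{G(p;s)},\qquad Q_s(x|y)\propto p(x,y)^{1/(1-s)},\qquad T(x,y):=-\log Q_s(x|y).$$

**Lemma 1.**

1. If $v=v'+v''$ with $v',v''\ge0$, then $K(v;N)\le\|v'\|_1+\sqrt N\|v''\|_2$. Equality holds for some decomposition in which $v'$ has at most $N$ nonzero entries.
2. $\Psi(p;N)\le N^sG(p;s)$ for $0\le s\le1/2$.
3. $p=G(p;s)\,Q_s\,e^{sT}$ on the support of $p$, and $\mathbb E_{Q_s}[e^{-hT}]\le G(p;s+h)/G(p;s)$ whenever $0\le s+h<1$.
4. $\Psi(p\otimes p';N)\ge\sum_{x,y}p(x,y)\,\Psi(p';Ne^{-T(x,y)})$.
5. $G$ and $\Psi$ are monotone and homogeneous in $p$. Summing out $k$ letters of $\mathcal X\times\mathcal Y$ increases them by a factor of at most $|\mathcal X|^k$.

*Proof.* 1) The inequality follows from Cauchy–Schwarz. If $v$ has at most $N$ nonzero entries, take $v'=v$. Otherwise choose $t>0$ so that $a=\min(1,v/t)$ has $\|a\|_2^2=N$, and take $v''=ta$.

2) Use Hölder's inequality and $\|a\|_{1/s}\le N^s$.

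3) The identity follows from the definitions. It gives

$$\frac{G(p;s+h)}{G(p;s)}=\mathbb E_{Q_s}\Big[\big(\mathbb E_{Q_s}[e^{-hT/(1-s-h)}\mid Y]\big)^{1-s-h}\Big],\tag{2}$$

and Jensen's inequality applies.

4) For each $(x,y,y')$, let $a(x,\cdot)$ be optimal for $K(p'_{y'};NQ_s(x|y))$. For fixed $(y,y')$, the squared norms add up to at most $N$.

5) Both quantities are sums over $y$ of a monotone norm of $p_y$. Apply the triangle inequality, and bound the norm of each subvector by that of the whole vector. ∎

### B. Information Measures for Markov Chain

Fix $k\ge1$ such that all entries of $W^k$ are positive. By the Markov property, there is a constant $C_0$ with

$$P_n\le C_0\,\pi_n,\qquad \pi_{m+n}\le C_0\,\pi_m\otimes\pi_n,\tag{3}$$

and such that summing out the letters $m+1,\dots,m+k$ of $P_{m+k+n}$ leaves at least $C_0^{-1}P_m\otimes\pi_n$. Put $C_1:=C_0|\mathcal X|^k$. By Lemma 1.5, both $\mathcal N=G(\cdot;s)$ and $\mathcal N=\Psi(\cdot;N)$ satisfy

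$$\mathcal N(P_{m+k+n})\ge C_1^{-1}\,\mathcal N(P_m\otimes\pi_n)\qquad(m\ge0).\tag{4}$$

The next lemma is a standard subadditivity argument; see [7] for such weighted pressures.

**Lemma 2.** There are a continuous convex function $\Lambda:[0,1)\to[-\log|\mathcal X|,0]$ and a constant $C_2\ge1$ such that, for all $n$, $s$ and initial distributions,

$$C_2^{-1}e^{n\Lambda(s)}\le G(P_n;s)\le C_2\,e^{n\Lambda(s)}.\tag{5}$$

*Proof.* Let $g_n:=G(\pi_n;s)\in[|\mathcal X|^{-n},1]$. Since $G$ is multiplicative on products, (3) and (4) give

$$g_{m+n}\le C_0g_mg_n,\qquad g_mg_n\le C_1g_{m+k+n}\le C_0C_1g_{m+n}.$$

Fekete's lemma now yields (5) for $\pi_n$. The general case follows from $C_1^{-1}g_{n-k}\le G(P_n;s)\le C_0g_n$ for $n>k$. Each $\log g_n$ is continuous and convex in $s$ by Hölder's inequality, and $n^{-1}\log g_n\to\Lambda$ uniformly. ∎

We define $H^{\uparrow,W}_{1+\theta}(X|Y):=-\Lambda(s)/s$ with $s=\theta/(1+\theta)$. Under Assumption 2, this is the quantity of [1], by [1, Theorem 3].

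Let $\imath_n:=-\log P_n(X^n|Y^n)$. Its asymptotic normality is known without side-information [11], and with side-information under additional hypotheses [12]. We need the following general form.

**Lemma 3.** There are constants $H=H^W(X|Y)$ and $V=\mathsf V^W(X|Y)\ge0$ such that, for every initial distribution, $\mathbb E[\imath_n]/n\to H$ and $(\imath_n-nH)/\sqrt n$ converges in law to $N(0,V)$. Moreover,

$$\Lambda(s)=-sH+\tfrac12Vs^2+o(s^2)\qquad(s\downarrow0).\tag{6}$$

*Proof.* See Appendix A. ∎

## III. Uniform Random Number Generation

In this section $\mathcal Y$ is a singleton and $H>0$. We write $H_\infty$ for the min-entropy rate, so that $\max_xP_n(x)=e^{-nH_\infty+o(n)}$ [1, Theorem 5]. Note that $E(R)=\infty$ for $R<H_\infty$.

### A. Problem Formulation

A function $f:\mathcal X^n\to\{1,\dots,M\}$ distributes words among $M$ *bins*. The *load* of a bin is its probability. The error is

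$$\Delta[f]:=\frac12\sum_m\Big|P_n(f^{-1}(m))-\frac1M\Big|=\sum_m\Big[P_n(f^{-1}(m))-\frac1M\Big]_+,$$

and $\Delta_n(M):=\min_f\Delta[f]$.

### B. Single Shot Bounds

The map $t\mapsto[t-1/M]_+$ is superadditive on $t\ge0$. Hence

$$\Delta_n(M)\ge\Gamma_n(M):=\sum_x[P_n(x)-1/M]_+.$$

Let $H_\infty<R<H$ and $n^{-1}\log M_n\to R$. For each fixed $c>0$, the Gärtner–Ellis theorem for finite Markov chains [15] gives

$$\Pr\{P_n(X^n)>c/M_n\}=e^{-nE(R)+o(n)},\qquad\text{and so}\qquad\Gamma_n(M_n)=e^{-nE(R)+o(n)}.\tag{7}$$

### C. Finite-Length Bounds for Markov Source

Fix a state $x_*$. A *loop* is a path of positive probability from $x_*$ to $x_*$. Its *weight* $W(u)$ is the product of its transition probabilities, and the weight of a set of loops is the sum of their weights.

An *$(\ell,N,\delta)$-system* consists of $N$ pairs $(\mathcal A_i,\mathcal B_i)$ of sets of loops of length $\ell$. The $2N$ sets must be disjoint, and $W(\mathcal A_i)-W(\mathcal B_i)=\delta>0$ for every $i$. The sets $\mathcal B_i$ may be empty. Define the *resolution*

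$$\kappa(R):=\sup\{-\ell^{-1}\log\delta:\text{there is an $(\ell,N,\delta)$-system with }N>e^{\ell R}\}.$$

Systems can be multiplied, as in the usual XOR lemma. From an $(\ell,N,\delta)$-system and an $(\ell',N',\delta')$-system, concatenation gives the pairs

$$(\mathcal A\mathcal A'\cup\mathcal B\mathcal B',\ \mathcal A\mathcal B'\cup\mathcal B\mathcal A').$$

These form an $(\ell+\ell',NN',\delta\delta')$-system.

Let $\mathcal Q$ be the set of distributions $Q$ on the allowed transitions $e=(x',x)$ whose two marginals agree. Let $H(Q)$ be the conditional entropy of $x$ given $x'$, which is concave in $Q$. The stationary chain gives $Q_W\in\mathcal Q$, with $H(Q_W)=H$. We use the following fact.

**(T)** If $Q\in\mathcal Q$ has full support, then from any state there are $e^{\ell H(Q)+o(\ell)}$ paths of length $\ell$ that end in $x_*$ and share the same transition counts $\ell Q+o(\ell)$.

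It follows from the ergodic theorem for the chain generated by $Q$, since there are only polynomially many count matrices.

For rational $W$, let $|\cdot|_p$ be the $p$-adic absolute value, with $|p|_p=1/p$. Define

$$A(R):=\sum_{p\text{ prime}}A_p(R),\qquad A_p(R):=\max_{Q\in\mathcal Q:\,H(Q)\ge R}\ \sum_eQ(e)\log|W(e)|_p.\tag{8}$$

Only finitely many terms are nonzero.

**Lemma 4.** Let $0<R<H$.

1. $\kappa(R)\ge H$.
2. If some entry of $W$ is transcendental, then $\kappa(R)=\infty$.
3. If $W$ is rational, then $\kappa(R)\ge A(R)$.

*Proof.* See Appendix B. ∎

**Theorem 1.** Let $0<R<H$, $R\ne H_\infty$, and $n^{-1}\log M_n\to R$. For every real $S<\kappa(R)-R$ and all large $n$,

$$\Gamma_n(M_n)\le\Delta_n(M_n)\le\Gamma_n(M_n)+\big[e^{-nS}-\Gamma_n(M_n)/2\big]_+.$$

In particular, if $E(R)<\kappa(R)-R$, then $\Delta_n(M_n)=\Gamma_n(M_n)$ for all large $n$.

*Proof.* Write $M=M_n$ and $\Gamma=\Gamma_n(M_n)$. Call a word *heavy* if its probability exceeds $1/M$, and *large* if its probability lies in $(1/(4M),1/M]$. The number $M_0$ of heavy or large words satisfies

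$$M_0\le4M\Pr\{P_n(X^n)>1/(4M)\}=o(M).\tag{9}$$

Put $M':=M-M_0$.

*Step 1: reserving pairs.* Choose a *fine* system $(\ell,N,\delta)$ with $N>e^{\ell R}$ and $\delta<e^{-\ell(R+S)}$.

We also need a *coarse* system $(\ell_0,N_0,\delta_0)$ with $N_0>e^{\ell_0R}$ and $\delta_0>e^{-\ell_0H}$. To obtain it, apply (T) to $Q_W$ with $\ell_0$ large. Let the $\mathcal A_i$ be groups of $\lceil e^{\epsilon\ell_0}\rceil$ of the resulting loops, where $0<\epsilon<H-R$, and let $\mathcal B_i=\emptyset$.

Taking powers, we may assume $\ell_0=\ell$. We may also assume $\delta\le\delta_0$, since otherwise the coarse system can serve as the fine one.

Let $n_0:=\lceil\sqrt n\rceil$ and $J:=\lfloor(n-n_0)/\ell\rfloor$. By (T), there are $J$ words of length $n_0$ that end in $x_*$ and have a common probability $c_n=e^{-o(n)}$. For $1\le j\le J$, form the pairs of *level* $j$ as follows. Start with the $j$-th of these words, append the product of $j$ fine and $J-j$ coarse systems, and continue arbitrarily to length $n$. All the resulting subsets of $\mathcal X^n$ are disjoint. The two sets of a level-$j$ pair differ in probability by

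$$g_j:=c_n\delta^j\delta_0^{J-j}.$$

Define $g_0$ by the same formula, and note that $\delta_0\le1/N_0$. For some $\gamma>0$ and all large $n$, each level contains at least $e^{n(R+2\gamma)}$ pairs, and

$$e^{-n(H-\gamma)}\le g_0\le e^{-n(R+\gamma)},\qquad Mg_J\le e^{-nS}.\tag{10}$$

At least half of the pairs of each level have total probability at most $2e^{-n(R+2\gamma)}$. For each $m<M'$, reserve $\lceil\delta_0/\delta\rceil$ such pairs from every level, using no pair twice. The mass reserved for each $m$ is $o(1/M)$, uniformly in $m$.

Call an unreserved word *small* if its probability is at most $g_0$. Call all remaining unreserved words *medium*, unless they are heavy or large. By (10) and the law of large numbers, the small words have total probability $1-o(1)$.

*Step 2: heavy and large words.* Give each of them its own bin. Add small words to the bin of each large word until its load lies in $(1/M-g_0,1/M]$. This uses mass $o(1)$.

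The total shortfall $\omega$ of these bins from $1/M$ is at most $M_0g_0$. If $R>H_\infty$, then (7), (9) and (10) give $\omega\le\Gamma/2$ for large $n$. If $R<H_\infty$, then $M_0=\omega=\Gamma=0$. In both cases the unassigned mass is $M'L$, where

$$L=\frac1M-\frac{\Gamma-\omega}{M'}\le\frac1M-\frac{\Gamma}{2M},\qquad L=\frac{1-o(1)}M.$$

*Step 3: coarse filling.* Number the other bins $1,\dots,M'$. Put each medium word into a currently lightest bin. Next, for each pair $(\mathcal A,\mathcal B)$ reserved for $m$, put $\mathcal B$ into bin $m$ and $\mathcal A$ into bin $m+1$. Every load is now at most $1/(4M)+o(1/M)<L$.

For $m=1,\dots,M'-1$ in turn, add small words to bin $m$ until bins $1,\dots,m$ have total load $mL-e_m$ with $0\le e_m<g_0$. The small words cannot run out, because the later bins hold less than $(M'-m)L$. Put the remaining words into bin $M'$.

*Step 4: fine tuning.* Expand $e_m$ greedily as

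$$e_m=\sum_{j=1}^Jd_jg_j+e_m',\qquad 0\le e'_m<g_J,$$

with integers $0\le d_j\le\delta_0/\delta$. Exchange $\mathcal A$ and $\mathcal B$ in $d_j$ of the level-$j$ pairs reserved for $m$. This raises the total load of bins $1,\dots,m$ to $mL-e'_m$ and changes no other partial sum.

After doing this for every $m<M'$, each of the $M'$ loads is less than $L+g_J$. The heavy bins contribute exactly $\Gamma$ to the error, and the large bins contribute nothing. Therefore $\Delta[f]\le\Gamma+[Mg_J-\Gamma/2]_+$, and (10) gives the bound. The last assertion follows from (7) by taking $S>E(R)$. ∎

By Lemma 4.1, the identity $\Delta_n=\Gamma_n$ holds eventually for every chain whenever $E(R)<H-R$. This includes the rates $R<H$ at which (1) is attained by some $\theta\le1$ and $H>H_\infty$.

### D. Large Deviation

**Theorem 2.** Suppose that some entry of $W$ is transcendental, and let $n^{-1}\log M_n\to R$. If $H_\infty<R<H$, then for all large $n$,

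$$\Delta_n(M_n)=\sum_x\Big[P_n(x)-\frac1{M_n}\Big]_+,\qquad\text{and}\qquad-\frac1n\log\Delta_n(M_n)\to E(R).$$

If $0<R<H_\infty$, then $-n^{-1}\log\Delta_n(M_n)\to\infty$.

*Proof.* Combine Theorem 1, Lemma 4.2 and (7). ∎

For a rational source, the error can vanish for special $M$, as it does for fair bits when $M$ is a power of two. We therefore take the worst $M$ in a dyadic interval.

**Theorem 3.** Suppose that $W$ and the initial distribution are rational. Let $0<R<H$, $R\ne H_\infty$, and $N:=\lceil e^{nR}\rceil$. Then

$$\lim_{n\to\infty}-\frac1n\log\max_{N\le M\le2N}\Delta_n(M)=\min\{E(R),\,A(R)-R\}.$$

*Proof.* Achievability follows from Theorem 1 and Lemma 4.3. The upper bound $E(R)$ follows from (7). It remains to prove the upper bound $A(R)-R$.

Group the words of positive probability by their first letter and transition counts. For a suitable constant $D$ and large $n$, there are at most $n^D/2$ classes. Call a word *scarce* if its class has at most $N/n^D$ elements. There are at most $N/2$ scarce words.

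A class with normalized counts $\hat Q$ has at most $e^{(n-1)H(\hat Q)}$ elements, since each of them has probability $e^{-(n-1)H(\hat Q)}$ under the chain generated by $\hat Q$. Hence every limit point of the normalized counts of non-scarce words lies in $\mathcal Q$ and has $H(Q)\ge R$.

Let $g$ be the positive generator of the additive group spanned by the probabilities of the non-scarce words. Then $|g|_p$ is the maximum of $|P_n(x)|_p$ over these words, so $|g|_p\le e^{nA_p(R)+o(n)}$. Also $|g|_p=1$ outside a fixed finite set of primes. The product formula $g=\prod_p|g|_p^{-1}$, together with (T) for $Q_W$, gives

$$e^{-nA(R)-o(n)}\le g\le e^{-nH+o(n)}.$$

For $M\ge N$, at least half of the bins contain no scarce word. Their loads lie in $g\mathbb Z$, so

$$\Delta_n(M)\ge\frac{Mg}4\operatorname{dist}\Big(\frac1{gM},\mathbb Z\Big).\tag{11}$$

Fix an integer $j\ge1$ with $(j+1)R>A(R)$, and consider

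$$d(h):=\sum_{i=0}^j(-1)^i\binom ji\frac1{g(N+ih)}=\frac{j!\,h^j}{g\prod_{i=0}^j(N+ih)}.$$

As $n\to\infty$, we have $d(1)\to0$ and $d(\lfloor N/j\rfloor)\to\infty$. Moreover, $d(h+1)\le2^jd(h)$. Thus some integer $h\le N/j$ satisfies $2^{-j-1}\le d(h)\le1/2$.

The absolute values of the binomial coefficients sum to $2^j$. Hence one of the numbers $M=N+ih\in[N,2N]$ has $\operatorname{dist}(1/(gM),\mathbb Z)\ge2^{-2j-1}$. For this $M$, (11) gives $\Delta_n(M)\ge e^{-n(A(R)-R)-o(n)}$. ∎

### E. Example

For the i.i.d. source $(2/5,1/5,1/5,1/5)$, we have $H_\infty=\log(5/2)$ and $A(R)=\log5$ for $R\le\log3$. As $R\downarrow H_\infty$, the exponent $E(R)$ tends to $\log(5/2)$, whereas $A(R)-R$ tends to $\log2$. So the bound (1) is not attained on an interval of rates, and the hypothesis of Theorem 2 cannot be dropped.

## IV. Secure Uniform Random Number Generation

### A. Problem Formulation

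For $f:\mathcal X^n\to\{1,\dots,M\}$, let

$$\Delta[f]:=\tfrac12\|P_{f(X^n)Y^n}-P_{\overline U}\times P_{Y^n}\|_1,$$

where $\overline U$ is uniform. A random function $F$ is *two-universal* if $\Pr\{F(x)=F(x')\}\le1/M$ for $x\ne x'$. We set $\Delta_n(M):=\min_f\Delta[f]$ and $\overline\Delta_n(M):=\sup_F\mathbb E\,\Delta[F]$, where the supremum is over two-universal $F$.

Let $M(n,\varepsilon)$ and $\overline M(n,\varepsilon)$ be the largest $M$ for which the respective errors are at most $\varepsilon$. Replacing the variational distance by the relative entropy defines $D_n(M)$ and $\overline D_n(M)$.

### B. Single Shot Bounds

The following lemma is, up to constants, the classical case of the bounds in [5]. We include a short proof.

**Lemma 5.** For $M\ge2$, we have $\Psi(P_n;M)/16\le\overline\Delta_n(M)\le\Psi(P_n;M)$.

*Proof.* Fix $y$ and let $v=P_n(\cdot,y)$. For the upper bound, take the optimal decomposition in Lemma 1.1. The part $v'$ contributes at most $\|v'\|_1$ to the error. By the leftover hash lemma [4], the part $v''$ contributes at most $\sqrt M\|v''\|_2$ on average.

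For the lower bound, let $F$ be a uniformly random function. The variables $\xi_x:=1\{F(x)=1\}-1/M$ are independent and centered, with variance $\sigma^2=(M-1)/M^2$. The contribution of $y$ to $\mathbb E\Delta[F]$ is $\frac M2\mathbb E|\sum_xv_x\xi_x|$.

Let $a$ attain $K(v;M)$, and put $U:=\sum_xa_x\xi_x$ and $U_x:=U-a_x\xi_x$. Since $\mathbb EU_x^2\le1$, we have $\Pr\{|U_x|\le2\}\ge3/4$. If $\phi$ is truncation to $[-3,3]$, then

$$\mathbb E[\xi_x\phi(U)]=\sigma^2\,\mathbb E\Big[\phi\Big(U_x+a_x-\frac{a_x}M\Big)-\phi\Big(U_x-\frac{a_x}M\Big)\Big]\ge\frac34\sigma^2a_x.$$

Thus $3\,\mathbb E|\sum_xv_x\xi_x|\ge\frac34\sigma^2K(v;M)$. Since $M\sigma^2\ge1/2$, the claim follows. ∎

We also use two information-spectrum bounds, valid for all real $\gamma$:

$$\Psi(P_n;N)\le\Pr\{\imath_n\le\gamma\}+\sqrt{Ne^{-\gamma}},\qquad\Delta_n(M)\ge\Big(1-\frac{e^\gamma}M\Big)\Pr\{\imath_n\le\gamma\}.\tag{12}$$

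The first follows from Lemma 1.1 by splitting at $\imath_n=\gamma$. The second is known [1], and follows from the bound $\Delta_n\ge\Gamma_n$ applied conditionally on $Y^n$.

### C. Finite-Length Bounds for Markov Source

For real $N>0$, we have $\mathcal E_n(N)=\min_{0\le s\le1/2}N^se^{n\Lambda(s)}$. This is nonincreasing in $n$, because $\Lambda\le0$.

**Theorem 4.** There is a constant $C$, depending only on $W$, such that for every initial distribution, every $n\ge1$ and every $N>0$,

$$(2n)^{-C}\,\mathcal E_n(N)\le\Psi(P_n;N)\le C\,\mathcal E_n(N).\tag{13}$$

For integers $N=M\ge2$, the same bounds hold for $\overline\Delta_n(M)$, with a larger $C$.

*Proof.* The last sentence follows from Lemma 5. The upper bound follows from Lemmas 1.2 and 2.

Taking $a$ supported on a largest entry of each $P_n(\cdot,y)$ gives

$$\Psi(P_n;N)\ge|\mathcal X|^{-n}\min(1,\sqrt N)\ge|\mathcal X|^{-n}\mathcal E_n(N).\tag{14}$$

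This handles bounded $n$. By (4) with $m=0$, it remains to bound

$$\eta_n:=\inf_{N>0}\frac{\Psi(\pi_n;N)}{\mathcal E_n(N)}$$

from below by a power of $n$. Put

$$L:=2\log(4eC_2^2),\qquad m:=\lfloor n/(L+1)\rfloor,\qquad n':=n-m-k,$$

and let $n$ be so large that $m,n'\ge1$. We will show that

$$\eta_n\ge\frac{e^{-L/2}}{2C_1C_2}\,\eta_{n'}.\tag{15}$$

Since $n'\le nL/(L+1)$, applying (15) $O(\log n)$ times and then (14) proves the theorem.

*Choice of the tilt.* Fix $N=e^{n\rho}$ and write $\mathcal E_n(N)=e^{n\mu}$. The function

$$\varphi(s):=s\rho+\Lambda(s)-\mu$$

is continuous and convex on $[0,1/2]$, and it attains its minimum $0$ at some $s_0$. Hence

$$I:=\{s\in[0,1/2]:m\varphi(s)\le1\}$$

is a closed interval of length $w>0$. Let $\sigma$ be its midpoint. Let $Q_\sigma$ and $T$ be the tilted objects for $p=\pi_m$, and put $U:=T-m\rho$.

For $h=\pm w/2$, Lemmas 1.3 and 2 give

$$\mathbb E_{Q_\sigma}[e^{-hU}]\le C_2^2\,e^{m\varphi(\sigma+h)-m\varphi(\sigma)}\le eC_2^2.$$

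By Markov's inequality and the choice of $L$,

$$Q_\sigma\{|U|\le L/w\}\ge1/2.\tag{16}$$

*Passing to the remaining block.* By (4) and Lemmas 1.3, 1.4 and 2,

$$\Psi(\pi_n;N)\ge\frac{\eta_{n'}}{C_1C_2}\,\mathbb E_{Q_\sigma}\Big[e^{m\Lambda(\sigma)+\sigma T}\,\mathcal E_{n-m}(Ne^{-T})\Big].\tag{17}$$

The logarithm of the quantity in brackets equals

$$n\mu+m\varphi(\sigma)+\min_{0\le s\le1/2}\big[(n-m)\varphi(s)-(s-\sigma)U\big].\tag{18}$$

Suppose that $|U|\le L/w$. We claim that the minimum in (18) is at least $-L/2$.

For $s\in I$, this follows from $|s-\sigma|\le w/2$. For $s\notin I$, let $s_1$ be the endpoint of $I$ nearest to $s$. Then $m\varphi(s_1)=1$ and $|s_1-s_0|\le w$, so convexity gives $m\varphi(s)\ge|s-s_1|/w$. Since $n-m\ge Lm$,

$$(n-m)\varphi(s)-|s-\sigma|\,|U|\ge\frac{L|s-s_1|}w-\Big(|s-s_1|+\frac w2\Big)\frac Lw=-\frac L2.$$

This proves the claim. Now (16)–(18) yield (15). ∎

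**Remark 1.** The factor $(2n)^{-C}$ cannot be replaced by a constant. Let $X^n$ consist of fair bits, each erased in $Y^n$ with probability $1/2$. Then $\Psi(P_n;M)=\mathbb E\min(1,\sqrt{M2^{-B}})$, where $B$ is binomial. At rates strictly between the critical rate and $H$, Stirling's formula shows that this is of order $n^{-1/2}\mathcal E_n(M)$.

**Remark 2.** The proof uses only (3) and (4), which also hold for letterwise functions of an ergodic chain. Hence Theorem 4, and Theorem 6 below, remain valid when the pair $(X_i,Y_i)$ is itself a hidden Markov process.

Without Assumption 2 we have no eigenvalue formula for $\Lambda$. The bounds are nevertheless computable.

**Theorem 5.** Fix $W$ and the initial distribution, and count operations on real numbers at unit cost. Given $n$ and $M\ge2$, the following can be done in time polynomial in $n$.

1. One can compute $\mathcal E_n(M)$ deterministically, within a factor depending only on $W$.
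2. A randomized algorithm can output a number $\hat\Delta$ such that $\hat\Delta/20\le\overline\Delta_n(M)\le\hat\Delta$ with probability at least $1-2^{-n}$.

*Proof.* See Appendix C. ∎

### D. Large Deviation

Let $R_{\rm cr}$ be the right derivative of $-\Lambda$ at $s=1/2$. Under Assumption 2, this is the critical rate of [1].

**Theorem 6.** For every ergodic chain and every sequence $M_n\ge2$ with $n^{-1}\log M_n\to R$,

$$\lim_{n\to\infty}-\frac1n\log\overline\Delta_n(M_n)=\max_{0\le\theta\le1}\frac\theta{1+\theta}\Big(H^{\uparrow,W}_{1+\theta}(X|Y)-R\Big).$$

If $R<R_{\rm cr}$, then more precisely

$$\overline\Delta_n(M_n)=\Theta\Big(\sqrt{M_n}\,e^{-nH_2^{\uparrow,W}(X|Y)/2}\Big).$$

*Proof.* The limit and the upper bound in the second claim follow from Theorem 4.

If $R<R_{\rm cr}$, there is $s\in(1/2,1)$ with $sR+\Lambda(s)<R/2+\Lambda(1/2)$. In the optimal decomposition of Lemma 1.1, the vector $v'$ has at most $M$ nonzero entries. Hence

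$$\sqrt M\|v\|_2\le\sqrt M\|v'\|_2+K(v;M)\le M^s\|v\|_{1/(1-s)}+K(v;M).$$

Summing over $y$ gives

$$\Psi(P_n;M)\ge\sqrt M\,G(P_n;1/2)-M^sG(P_n;s).$$

By Lemma 2, the last term is exponentially smaller than the first at $M=M_n$. Lemma 5 completes the proof. ∎

### E. Moderate Deviation

**Theorem 7.** Let $V>0$, $t\in(0,1/2)$, $\delta>0$, and $M_n=\lceil e^{nH-n^{1-t}\delta}\rceil$. Then

$$\lim_{n\to\infty}\frac{-\log\Delta_n(M_n)}{n^{1-2t}}=\lim_{n\to\infty}\frac{-\log\overline\Delta_n(M_n)}{n^{1-2t}}=\frac{\delta^2}{2V}.$$

*Proof.* Suppose that $\log N=nH-n^{1-t}(\delta+o(1))$. By (6), the convexity of $\Lambda$, and (13),

$$-\log\Psi(P_n;N)=n^{1-2t}\Big(\frac{\delta^2}{2V}+o(1)\Big).$$

This proves the claim for $\overline\Delta_n$, which is an upper bound on $\Delta_n$. For the converse, (12) with $\gamma=\log(M_n/2)$ gives

$$2\Delta_n(M_n)\ge\Psi(P_n;M_ne^{-2u}/2)-e^{-u}.$$

Take $u=n^{1-3t/2}$, so that $n^{1-2t}\ll u\ll n^{1-t}$. ∎

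### F. Second Order

**Theorem 8.** Let $V>0$ and $\varepsilon\in(0,1)$, and let $\Phi$ be the standard normal distribution function. Then $\log M(n,\varepsilon)$ and $\log\overline M(n,\varepsilon)$ both equal

$$nH+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).$$

*Proof.* Lemma 5 and (12) give

$$\Pr\{\imath_n\le\log M-u\}-e^{-u}\le\Delta_n(M)\le\overline\Delta_n(M)\le\Pr\{\imath_n\le\log M+u\}+e^{-u/2}.$$

Take $u=n^{1/4}$ and apply Lemma 3. ∎

### G. Modified Mutual Information Rate

**Theorem 9.** If $n^{-1}\log M_n\to R$, then $D_n(M_n)/n$ and $\overline D_n(M_n)/n$ both tend to $[R-H]_+$.

*Proof.* The converse follows from $D_n(M)\ge[\log M-H(X^n|Y^n)]_+$. For $0<s<1$, the single-shot bound [1, Theorem 22] states that

$$\overline D_n(M)\le s^{-1}\log\big(1+M^s\,\mathbb E[e^{-s\imath_n}]\big).$$

Lemma 1.3, applied at tilt $0$, gives $\mathbb E[e^{-s\imath_n}]\le G(P_n;s)$. Apply Lemma 2, and then let $s\downarrow0$ using (6). ∎

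## V. Discussion and Conclusion

The worst-case performance of two-universal hashing is now determined in all the regimes considered in [1], for every ergodic Markov chain. For the best function without side-information, the converse of [1] is exact outside a countable set of matrices, and we have identified the correction for rational sources.

Several questions remain open.

- With side-information, we determine the optimal error $\Delta_n$ in the moderate deviation and second order regimes, but not its large deviation exponent.
- Without side-information, we leave out the boundary rate $R=H_\infty$. For algebraic $W$ outside the scope of Theorem 3, we obtain the exact exponent only where Theorem 1 matches (1).
- We do not identify the exact power of $n$ in Theorem 4 above the critical rate.

## Appendix A: Proof of Lemma 3

We first work with the stationary chain. For an interval $I$, let $\imath_I:=-\log\pi(X_I|Y_I)$. For adjacent intervals $I$ and $J$, the *defect* is

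$$\imath_{I\cup J}-\imath_I-\imath_J=\log\frac{\pi(Y_{I\cup J})}{\pi(Y_I)\pi(Y_J)}-\log\frac{\pi(Z_{I\cup J})}{\pi(Z_I)\pi(Z_J)}.$$

Each ratio is at most $C_0$ by (3), and its reciprocal has mean at most $1$. By Cauchy–Schwarz, every defect $d$ satisfies $\mathbb Ee^{|d|/2}\le C_0+1$. In particular, $\mathbb E\imath_n$ is additive up to a constant, so $\mathbb E\imath_n=nH+O(1)$ for some $H$.

*A moment bound.* Let $\zeta_1,\dots,\zeta_q$ be centered functions of successive disjoint blocks, with $\mathbb Ee^{|\zeta_j|/2}\le C$. We claim that

$$\mathbb E\exp\Big(\lambda\sum_j\zeta_j\Big)\le e^{C'\lambda^2q}\qquad(|\lambda|\le1/4).\tag{19}$$

Let $\mathcal F_j$ be generated by the first $j$ blocks. By geometric ergodicity, $|\mathbb E[\zeta_i|\mathcal F_j]|$ is bounded by a sequence that decays geometrically in $i-j\ge1$. So the Doob martingale differences $D_j$ of the sum satisfy $|D_j|\le|\zeta_j|+O(1)$. By (3), $\mathbb E[e^{|D_j|/2}|\mathcal F_{j-1}]$ is bounded. A Taylor expansion gives $\mathbb E[e^{\lambda D_j}|\mathcal F_{j-1}]\le e^{C'\lambda^2}$, which proves (19).

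*Dyadic decomposition.* Cut $\{1,\dots,n\}$ into blocks of length $2^i$, allowing the last to be shorter. Let $S_i$ be the sum of $\imath_I-\mathbb E\imath_I$ over these blocks. Then $S_i=\imath_n-\mathbb E\imath_n$ once $2^i\ge n$. The difference $S_{i+1}-S_i$ is a sum of at most $n/2^i$ centered defects on disjoint blocks. Thus (19) gives

$$\|\imath_n-\mathbb E\imath_n-S_i\|_{L^2}\le C\sqrt{n/2^i}.\tag{20}$$

For fixed $i$, the central limit theorem for finite Markov chains shows that $S_i/\sqrt n$ converges in law to $N(0,V_i)$, where $V_i=\lim_n\mathbb ES_i^2/n$. By (20), the sequence $\sqrt{V_i}$ is Cauchy; call its limit $\sqrt V$. Again by (20), $(\imath_n-nH)/\sqrt n$ converges in law to $N(0,V)$.

Now apply Hölder's inequality to $S_0+\sum_{i\ge1}(S_i-S_{i-1})$, with exponents $q_i=7\cdot2^{i/4}$. Their reciprocals sum to less than $1$. All nonzero terms have $2^i<2n$, so for fixed $\lambda$ and large $n$ we may use (19) with parameter $\lambda q_i/\sqrt n$. This gives

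$$\mathbb E\,e^{\lambda(\imath_n-\mathbb E\imath_n)/\sqrt n}\le\exp\Big(C\lambda^2\sum_iq_i2^{-i}\Big).$$

By uniform integrability, $\mathbb E\,e^{\lambda_n(\imath_n-nH)/\sqrt n}\to e^{\lambda^2V/2}$ whenever $\lambda_n\to\lambda$.

*Expansion of $\Lambda$.* Applying Jensen's inequality in both directions to (2) at tilt $0$ gives

$$\mathbb E\,e^{-s\imath_n}\le G(\pi_n;s)\le\big(\mathbb E\,e^{-s\imath_n/(1-s)}\big)^{1-s}.$$

Fix $\lambda>0$, put $n=\lceil\lambda^2/s^2\rceil$, and let $s\downarrow0$. Then $e^{snH}G(\pi_n;s)\to e^{\lambda^2V/2}$. By (5),

$$\limsup_{s\downarrow0}\Big|\frac{\Lambda(s)+sH}{s^2}-\frac V2\Big|\le\frac{\log C_2}{\lambda^2}.$$

Letting $\lambda\to\infty$ proves (6).

*Other initial distributions.* The central limit theorem for $S_i$ holds from any initial state. By (3), the bound (20) persists with a larger constant. Finally,

$$\log\frac{\pi_n(X^n|Y^n)}{P_n(X^n|Y^n)}=\log\frac{P_n(Y^n)}{\pi_n(Y^n)}-\log\frac{P_n(Z^n)}{\pi_n(Z^n)}.$$

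Both ratios on the right are at most $C_0$, and their reciprocals have $P_n$-mean at most $1$. So this difference is bounded in $L^1(P_n)$, and both limit statements carry over. ∎

## Appendix B: Proof of Lemma 4

1) Apply (T) to $Q_W$. Let each $\mathcal A_i$ be a single loop and let $\mathcal B_i=\emptyset$. This gives an

$$(\ell,\ e^{\ell H+o(\ell)},\ e^{-\ell H+o(\ell)})\text{-system}.\tag{21}$$

2) We first show that two loops of equal length have a transcendental ratio of weights. Suppose not. Fix a loop $u$ and put $c:=W(u)^{1/|u|}$. Comparing the loops $v^{|u|}$ and $u^{|v|}$ shows that $W(v)/c^{|v|}$ is algebraic for every loop $v$.

For each state $x$, fix a path $\tau_x$ from $x_*$ to $x$, and put $\phi(x):=W(\tau_x)/c^{|\tau_x|}$. Close the paths $\tau_x$ and $\tau_{x'}x$ with the same return path to $x_*$. Comparing the two loops shows that

$$U(x|x'):=\frac{\phi(x')W(x|x')}{c\,\phi(x)}$$

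is algebraic. Since $W$ is stochastic, $\sum_xU(x|x')\phi(x)=\phi(x')/c$. Thus $1/c$ and $\phi$ are the Perron–Frobenius eigenvalue and eigenvector of an irreducible algebraic matrix. It follows that $c$ and all ratios $\phi(x)/\phi(x')$ are algebraic. Then $W$ is algebraic, a contradiction.

So let $u,v$ be loops of length $\ell$ with $W(u)/W(v)$ transcendental. Among the words in $\{u,v\}^d$, there are $\binom di$ of weight $W(u)^iW(v)^{d-i}$. These $d+1$ weights are linearly independent over $\mathbb Q$. Hence the subsets of $\{u,v\}^d$ have

$$\prod_{i=0}^d\Big(\binom di+1\Big)\ge2^{\lfloor d^2/4\rfloor}$$

distinct weights, all in $[0,1]$. Take two subsets whose weights are distinct and as close as possible, and remove their intersection. This gives a $(d\ell,1,\delta_d)$-system with $-d^{-1}\log\delta_d\to\infty$.

Fix an integer $t$ with $tH>(t+1)R$, and multiply this system by (21) of length $td\ell$. For large $d$, the product has more than $e^{(t+1)d\ell R}$ pairs. Therefore $\kappa(R)\ge-\log\delta_d/((t+1)d\ell)\to\infty$.

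3) Consider the primes $p$ that divide the numerator or denominator of a nonzero entry of $W$. For each, let $Q_p$ attain $A_p(R)$. The mixture $(1-\epsilon)Q_p+\epsilon Q_W$ has full support and entropy greater than $R$.

By (T), there are $R'>R$, a length $\ell$, and distinct weights $w_1>\dots>w_r$ with two properties. First, each $w_i$ is the weight of at least $e^{\ell R'}$ loops of length $\ell$. Second, for each of these primes,

$$\max_i\ell^{-1}\log|w_i|_p\ge A_p(R)-O(\epsilon).$$

Let $g>0$ generate the group $\sum_iw_i\mathbb Z$. By the product formula, $-\ell^{-1}\log g\ge A(R)-O(\epsilon)$.

The positive integers $b_i:=w_i/g$ have greatest common divisor $1$. So do the monomials $b^\alpha$ of any degree $j$. Hence

$$1=\sum_{|\alpha|=j}c_\alpha b^\alpha$$

for some integers $c_\alpha$. We reduce these coefficients in increasing order of $\alpha_1$. Let $\mathbf e_i$ denote the unit vectors. If $\alpha\ne j\mathbf e_1$, pick $i\ne1$ with $\alpha_i>0$. The identity $b_1b^\alpha=b_ib^{\alpha-\mathbf e_i+\mathbf e_1}$ lets us bring $c_\alpha$ into $[0,b_1)$, changing only a coefficient with larger $\alpha_1$. Since every $b^\alpha\le b_1^j$, the last coefficient has absolute value at most $1+b_1(j+1)^r$.

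Thus $g^j=\sum_\alpha c_\alpha w^\alpha$, with coefficients polynomially bounded in $j$.

Let $\mathcal C_\alpha$ be the set of concatenations of $\alpha_1$ loops of length $\ell$ and weight $w_1$, followed by $\alpha_2$ such loops of weight $w_2$, and so on. These sets are disjoint, and each contains at least $e^{j\ell R'}$ loops of weight $w^\alpha$. Form a pair by putting $|c_\alpha|$ unused loops from each $\mathcal C_\alpha$ into $\mathcal A$ or $\mathcal B$, according to the sign of $c_\alpha$. For large $j$, this can be repeated more than $e^{j\ell R}$ times. Hence $\kappa(R)\ge-\ell^{-1}\log g$. Let $\epsilon\downarrow0$. ∎

## Appendix C: Proof of Theorem 5

If $M\ge|\mathcal X|^n$, then $\Psi(P_n;M)=\mathcal E_n(M)=1$. Assume therefore that $M<|\mathcal X|^n$.

1) Fix $s\in[0,1/2]$ and put $\alpha=1/(1-s)$. For a word $y=y^n$, we have $\|P_n(\cdot,y)\|_\alpha^\alpha=\sum_xv_n(x)$, where

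$$v_1(x)=P_1(x,y_1)^\alpha,\qquad v_i(x)=\sum_{x'}W(x,y_i|x',y_{i-1})^\alpha\,v_{i-1}(x').$$

After each step, round every nonzero coordinate up to a power of $e^{1/n}$. The recursion is linear with nonnegative coefficients. So the resulting approximation $\nu(y)$ of $\|P_n(\cdot,y)\|_\alpha$ exceeds it by a factor of at most $e$.

All nonzero coordinates lie in $[e^{-O(n)},e]$. Thus the pair consisting of $y_i$ and the rounded vector takes $O(n^{2|\mathcal X|})$ values. The words $y$ are therefore the paths of a layered graph of polynomial size, and $\nu(y)$ depends only on the final node. Dynamic programming computes $\tilde G(s):=\sum_y\nu(y)$ and samples from $\nu/\tilde G(s)$.

The function $\log(M^sG(P_n;s))$ is $O(n)$-Lipschitz in $s$. By Lemma 2, the minimum of $M^s\tilde G(s)$ over a grid of spacing $1/(2n)$ is within a constant factor of $\mathcal E_n(M)$.

2) Let $s$ be the minimizing grid point. Sample $y$ from $\nu/\tilde G(s)$, and compute

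$$\xi:=\tilde G(s)\,K(P_n(\cdot,y);M)/\nu(y).$$

This takes polynomial time. Indeed, an entry of $P_n(\cdot,y)$ is determined by its first letter and transition counts, and dynamic programming finds the multiplicity of each value. The threshold in the proof of Lemma 1.1 then gives $K$.

We have $\mathbb E\xi=\Psi(P_n;M)$. By Lemma 1.2 and Theorem 4,

$$0\le\xi\le M^s\tilde G(s)\le n^{O(1)}\,\Psi(P_n;M).$$

By Hoeffding's inequality, the mean of polynomially many samples is within $10\%$ of $\Psi(P_n;M)$ with probability at least $1-2^{-n}$. Divide this mean by $0.9$ to obtain $\hat\Delta$, and apply Lemma 5. ∎
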